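\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
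\newcommand{\bZ}{\mathbb Z}

\title{Slopes underlying stability data on coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that slope stability is forced by Harder--Narasimhan filtrations and their behaviour in families. Take a nontrivial stability data on the coherent sheaves of a smooth projective variety, with the torsion sheaves in the highest phase. If its extreme phases are semicontinuous in flat families, then its phases are ordered by the slope of a movable curve class, which is unique up to scale. No numerical invariant is assumed, and every nonzero movable class occurs. We classify all such data that are insensitive to codimension two. In Picard number one they are the coarsenings of Mumford--Takemoto stability. On the complex projective plane, without the codimension-two condition, they are the coarsenings of Gieseker stability. For torsion-free sheaves, this gives a positive answer to a geometric form of the reconstruction question of Gorodentsev, Kuleshov and Rudakov.
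\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical notions of stability for sheaves begin with a formula. Mumford used the ratio of degree to rank on a curve \cite{Mumford}, and Gieseker used the reduced Hilbert polynomial on a surface \cite{Gieseker}. On a variety of any dimension, degree may be measured against a movable curve class \cite{CP,GKP}. Each formula gives Harder--Narasimhan (HN) filtrations \cite{HN}. Their use in moduli theory rests on a second property, semicontinuity in flat families \cite{Shatz}.

Rudakov replaced the formula by an ordering with the see-saw property \cite{Rudakov}. Gorodentsev, Kuleshov and Rudakov kept only the ordered semistable subcategories and the HN filtrations, and called the result a stability data. They asked whether a see-saw ordering, or even a slope, can be reconstructed from it \cite[Section~2]{GKR}. Li and Qu recently treated see-saw orderings on length categories. They gave a criterion for reconstruction and showed that reconstruction can fail for a maximal green sequence in type $D_4$ \cite{LQ}. We study the question for coherent sheaves, where it arose: can there be an HN theory for torsion-free sheaves that behaves well in families and is unrelated to every slope?

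Earlier results either concern curves or assume a numerical invariant. The stability data on $\bP^1$ and on elliptic curves are described in \cite{GKR}. Weissmann and Zhang characterized the semistable locus of bundles on a curve by the existence of a schematic good moduli space \cite{WZ}. On a K3 surface, Bridgeland obtained a slope torsion pair from a stability condition with stable points, using its central charge \cite[Section~10]{Bridgeland}. Halpern-Leistner's theory constructs stratifications of moduli stacks from numerical invariants \cite{HL}. Our results go from the filtrations to the invariant, in every dimension.

Let $X$ be a smooth projective variety over an algebraically closed field. We call a stability data $(\Phi,\{\Pi_\varphi\})$ on $\Coh X$ \emph{pure} if it has a highest phase $\infty$ and $\Pi_\infty$ consists of all torsion sheaves. We call it \emph{algebraic} if, in a flat family over an irreducible variety, the lowest HN phase of one fibre never exceeds the highest HN phase of another. This follows from semicontinuity of the extreme phases, and it is all that we use about families.

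The first result recovers the slope.

\begin{theorem}\label{intro:main}\textup{\textbf{(Theorem~\ref{thm:main})}}
Let $(\Phi,\{\Pi_\varphi\})$ be a pure algebraic stability data on $\Coh X$ with at least two finite phases. Up to a positive scalar, there is a unique nonzero $\alpha\in N_1(X)_\bR$ such that
\[
\frac{\alpha\cdot c_1(E)}{\rk E}\leq\frac{\alpha\cdot c_1(E')}{\rk E'}
\qquad(0\ne E\in\Pi_\varphi,\quad 0\ne E'\in\Pi_\psi,\quad\varphi<\psi<\infty).
\]
The class $\alpha$ is movable, and every $\mu_\alpha$-stable sheaf lies in some $\Pi_\varphi$. Each term of the HN filtration of a torsion-free sheaf lies between two consecutive terms of its $\mu_\alpha$-HN filtration. Every nonzero movable class occurs in this way.
\end{theorem}

Thus such a stability data can differ from $\mu_\alpha$-stability only by merging slopes and by breaking ties. The hypotheses mention no polarization or Chern class, and they impose no compatibility with tensor products.

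The main difficulty is that, in dimension at least two, sheaves with the same Chern character need not lie in one irreducible family. We instead compare large multiples $A^{\oplus N}$ and $B^{\oplus N}$ after adding a fixed number of line bundles to each. Suitable subsheaves of the two sums are cokernels of maps in a single vector space. Passing to these subsheaves creates defects in codimension two, which we confine to the added line bundles on the side of $A$. Hartshorne's connectedness theorem for Hilbert schemes shows that these defects are harmless. The use of general maps follows Serre's argument for bundles on curves \cite{Atiyah}.

We call the data \emph{saturated} if modifications in codimension two preserve semistability and phase. In this case the ties can also be classified. An \emph{iterated order} on $N^1(X)_\bQ$ compares classes by a real linear form and then repeats this procedure separately on each level set. It is \emph{positive} if adding a nonzero effective class increases every class.

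\begin{theorem}\label{intro:sat}\textup{\textbf{(Theorem~\ref{thm:sat})}}
A pure stability data on $\Coh X$ is algebraic and saturated if and only if it is a coarsening of the stability data induced by $c_1/\rk$ for a positive iterated order on $N^1(X)_\bQ$. In Picard number one, these are exactly the pure coarsenings of Mumford--Takemoto stability.
\end{theorem}

In particular, every such stability data has a refinement induced by a see-saw ordering. The corresponding statement for modules is false, by the example of Li and Qu (Remark~\ref{rem:modules}). On the plane we can drop saturation.

\begin{theorem}\label{intro:plane}\textup{\textbf{(Theorem~\ref{thm:plane})}}
A pure stability data on $\Coh\bP^2_\bC$ is algebraic if and only if it is a coarsening of Gieseker stability.
\end{theorem}

Three examples delimit these results. Theorem~\ref{intro:main} fails without algebraicity on every curve of genus at least two. One list of linear forms does not suffice in Theorem~\ref{intro:sat}. On an Enriques surface, ties can be broken algebraically in a way that no Chern character detects. We make no claim about how stability data may order the torsion sheaves among themselves.

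Section~\ref{sec:prelim} contains the definitions and elementary lemmas. Section~\ref{sec:slope} recovers the slope, and Section~\ref{sec:sat} classifies saturated data. Section~\ref{sec:ties} treats the plane and gives the examples.

\subsection*{Notation}
Throughout, $X$ is a smooth connected projective variety of dimension $n\geq1$ over an algebraically closed field, and $\cO(1)=\cO(H)$ is very ample. Sheaves are coherent. A \emph{family} is a sheaf on $X\times S$ that is flat over an irreducible variety $S$; fibres are taken at closed points. For a collection $\mathcal B$ of sheaves, $\Filt\mathcal B$ is its extension closure.

We write $N^1(X)_\bQ$ for the space of numerical classes of $\bQ$-divisors and $N_1(X)_\bR$ for the space of real linear forms on it. A class $\alpha\in N_1(X)_\bR$ is \emph{movable} if $\alpha\cdot D\geq0$ for every effective divisor $D$. Over $\bC$ this defines the closed cone of movable curves \cite{BDPP}. For a sheaf $E$ of positive rank, put
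\[
\nu(E)=c_1(E)/\rk E\in N^1(X)_\bQ,\qquad\mu_\alpha(E)=\alpha\cdot\nu(E).
\]
Let $p(E)$ be the Hilbert polynomial of $E$ divided by its rank. Polynomials are compared at large arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability data and stability functions}

\begin{definition}\cite[Definition~2.4]{GKR}
A \emph{stability data} on $\Coh X$ is a collection of nonzero extension-closed subcategories $\Pi_\varphi$, indexed by a totally ordered set $\Phi$, with two properties:
\begin{enumerate}
\item $\Hom(\Pi_\psi,\Pi_\varphi)=0$ for $\psi>\varphi$;
\item each nonzero sheaf $E$ has a filtration $0=E_0\subsetneq\cdots\subsetneq E_q=E$ with $E_j/E_{j-1}\in\Pi_{\varphi_j}$ and $\varphi_1>\cdots>\varphi_q$.
\end{enumerate}
\end{definition}

This HN filtration is unique. Put $\phi^+(E)=\varphi_1$ and $\phi^-(E)=\varphi_q$. A stability data is a \emph{coarsening} of $(\Phi',\{\Pi'_x\})$ if there is a weakly increasing surjection $\lambda:\Phi'\to\Phi$ with $\Pi_\varphi=\Filt(\Pi'_x:\lambda(x)=\varphi)$.

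\begin{definition}
A stability data on $\Coh X$ is
\begin{enumerate}
\item \emph{pure} if $\Phi$ has a largest element $\infty$ and $\Pi_\infty$ is the category of torsion sheaves;
\item \emph{algebraic} if $\phi^-(\cE_s)\leq\phi^+(\cE_t)$ for any two nonzero fibres of any family $\cE$;
\item \emph{saturated} if $E'\in\Pi_\varphi$ whenever $E\in\Pi_\varphi$ is torsion-free, $E'\subseteq E$, and $E/E'$ is supported in codimension at least two.
\end{enumerate}
\end{definition}

If the conditions $\phi^-\geq\varphi$ and $\phi^+\leq\psi$ are open in families, then the data is algebraic, since two nonempty open subsets of an irreducible variety meet.

For a pure stability data, semistable sheaves of finite phase are torsion-free, and torsion-free sheaves have only finite HN phases. Each $\varphi<\infty$ determines a torsion pair
\[
\cT_\varphi=\Filt(\Pi_\psi:\psi>\varphi),\qquad
\cF_\varphi=\Filt(\Pi_\psi:\psi\leq\varphi),
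\]
which we call the \emph{cut} at $\varphi$.

By a \emph{stability function on torsion-free sheaves} we mean an isomorphism-invariant map $\sigma$ from nonzero torsion-free sheaves to a totally ordered set with the following properties. First, $\sigma(E')\leq\sigma(E)$ whenever $E'\subseteq E$ has the same rank as $E$. Second, for every exact sequence $0\to A\to B\to C\to0$ of nonzero torsion-free sheaves, the values $\sigma(A),\sigma(B),\sigma(C)$ are strictly increasing, constant, or strictly decreasing. The second condition is the see-saw property. A sheaf $E$ is \emph{$\sigma$-semistable} if $\sigma(E')\leq\sigma(E)$ for all $0\ne E'\subseteq E$.

The next lemma is a variant of the existence theorem in \cite{Rudakov}.

\begin{lemma}\label{lem:HN}
The $\sigma$-semistable sheaves, grouped by their values, together with the torsion sheaves in phase $\infty$, form a pure stability data. We say that it is induced by $\sigma$.
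\end{lemma}

\begin{proof}
Extension closure and Hom-vanishing follow from the see-saw property. We show by induction on rank that $\sigma$ attains a maximum on the nonzero subsheaves of a torsion-free sheaf $E$. We may assume that $E$ is not semistable. Choose $E_1\subset E$ of largest rank with $\sigma(E_1)>\sigma(E)$, and replace it by its saturation. Then $\rk E_1<\rk E$, so $\sigma$ has a maximum $x$ on the subsheaves of $E_1$.

Suppose $E'\subseteq E$ has $\sigma(E')>x$. Then $E'/(E'\cap E_1)$ is nonzero and torsion-free, with value at least $\sigma(E')$. Hence $\sigma(E_1+E')>\sigma(E)$, which contradicts the choice of $E_1$. Thus $x$ is the maximum for $E$.

Now take a subsheaf of maximal value and, among these, of largest rank. Its saturation is semistable, and every nonzero subsheaf of the quotient has smaller value. Induction on rank gives the HN filtration. For an arbitrary sheaf, begin with its torsion subsheaf.
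\end{proof}

\begin{example}\label{ex:classical}
For movable $\alpha$, the slope $\mu_\alpha$ is a stability function on torsion-free sheaves, and its stability data is saturated. It is also algebraic. Indeed, suppose $\phi^-(\cE_s)>\phi^+(\cE_t)$. Then $\cE_t$ is torsion-free, both fibres have positive rank, and
\[
\mu_\alpha(\cE_s)\geq\mu_\alpha(\cE_s/\mathrm{torsion})\geq\phi^-(\cE_s)>\phi^+(\cE_t)\geq\mu_\alpha(\cE_t).
\]
This contradicts the constancy of $\nu$ in families. The same argument shows that Gieseker stability, which is induced by $p$, is algebraic. Pure coarsenings preserve algebraicity and saturation.
\end{example}

A coarsening can be recognized from its cuts.

\begin{lemma}\label{lem:coarsening}
Let $(\Phi,\{\Pi_\varphi\})$ be pure, and let $\sigma$ be a stability function on torsion-free sheaves. Suppose $\sigma(B)<\sigma(A)$ for every $\varphi<\infty$ and all nonzero torsion-free $A\in\cT_\varphi$ and $B\in\cF_\varphi$. Then $(\Phi,\{\Pi_\varphi\})$ is a coarsening of the stability data induced by $\sigma$.
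\end{lemma}

\begin{proof}
If a torsion-free sheaf $E$ has $\phi^+(E)>\phi^-(E)$, the cut at $\phi^-(E)$ gives a subsheaf $A$ with $\sigma(A)>\sigma(E/A)$. Hence every $\sigma$-semistable sheaf lies in some $\Pi_\varphi$. By the hypothesis, its phase is a weakly increasing function of its $\sigma$-value. Grouping the factors of a $\sigma$-HN filtration by phase therefore gives an HN filtration for $(\Phi,\{\Pi_\varphi\})$. The assertion follows from uniqueness of HN filtrations.
\end{proof}

\subsection{Algebraic torsion pairs}

We call a torsion pair $(\cT,\cF)$ in $\Coh X$ \emph{pure} if $\cT$ contains the torsion sheaves. We call it \emph{algebraic} if no family has both a nonzero fibre in $\cT$ and a nonzero fibre in $\cF$. The cuts of a pure algebraic stability data have both properties. Conversely, a pure torsion pair gives a pure stability data whose subcategories are $\cF$, the torsion-free sheaves in $\cT$, and the torsion sheaves, with zero subcategories omitted. This data is algebraic if the pair is.

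\begin{lemma}\label{lem:basic}
Let $(\cT,\cF)$ be a pure torsion pair.
\begin{enumerate}
\item Every sheaf in $\cF$ is torsion-free.
\item If $E\in\cT$ and $E\to E'$ has torsion cokernel, then $E'\in\cT$.
\item Every torsion-free sheaf of rank one lies in $\cT$ or in $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Hom-vanishing, and (2) follows from closure of $\cT$ under quotients and extensions. In (3), if the $\cT$-part is nonzero, then the $\cF$-quotient is torsion, so it vanishes by (1).
\end{proof}

For a pure torsion pair, put
\[
\Sigma^+=\{\nu(A):0\ne A\in\cT\text{ torsion-free}\},\qquad
\Sigma^-=\{\nu(B):0\ne B\in\cF\}.
\]
Direct sums show that both sets are closed under rational convex combinations. For the cut at $\varphi$ we write $\Sigma^\pm_\varphi$. The following observation will let us compare different cuts.

\begin{lemma}\label{lem:parallel}
Let $U$ be a finite-dimensional $\bQ$-vector space, let $U_\bZ\subset U$ be a lattice of full rank, and let $\beta,\beta':U\to\bR$ be nonzero linear forms. Suppose there are $a,b\in\bR$ such that $\beta(x)<a$ implies $\beta'(x)\leq b$ for all $x\in U_\bZ$. Then $\beta'$ is a positive multiple of $\beta$.
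\end{lemma}

\begin{proof}
If $x\in U$ and $\beta(x)<0$, the hypothesis applied to large multiples of $x$ gives $\beta'(x)\leq0$. By density, $\beta'\leq0$ on the half-space $\{\beta\leq0\}$ of $U\otimes\bR$. Hence $\beta'=c\beta$ with $c\geq0$, and $c\ne0$.
\end{proof}

\section{Recovering the slope}\label{sec:slope}

We first show that, for a pure algebraic torsion pair, no element of $\Sigma^-$ exceeds an element of $\Sigma^+$ by an ample class. A separating hyperplane then gives the slope.

\subsection{Defects in codimension two}

A torsion class need not be closed under subsheaves with quotient in codimension two. The next lemma gives this closure for sufficiently positive line bundles, with a bound that is independent of the quotient.

We use two results on the Hilbert scheme of subschemes of $\bP^n$ with a fixed Hilbert polynomial \cite[Chapter~5]{Hartshorne66}. It is connected. If it is nonempty and the polynomial has degree at most $n-2$, then it contains a subscheme of a hyperplane, namely the one defined by Macaulay's lexicographic ideal.

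\begin{lemma}\label{lem:ideal}
Let $(\cT,\cF)$ be a pure algebraic torsion pair such that $\cT$ contains a sheaf of positive rank. There is an integer $l$ with the following property. If $L_1,\ldots,L_s$ are line bundles containing $\cO(l)$, and $C\subseteq L_1\oplus\cdots\oplus L_s$ has quotient supported in codimension at least two, then $C\in\cT$.
\end{lemma}

\begin{proof}
A sheaf of positive rank has a nonzero map to $\cO(m)$ for some $m$. Thus $\cO(m)\in\cT$ for some $m$, by Lemma~\ref{lem:basic}(2). Put $l=m+1$. We first show that $I_Z(l)\in\cT$ for every closed subscheme $Z\subset X$ of codimension at least two. We may assume $Z\ne\varnothing$.

Choose a finite surjective morphism $f:X\to\bP^n$ with $f^*\cO(1)=\cO(1)$. It is flat because $X$ and $\bP^n$ are smooth. Let $W$ be the scheme-theoretic image of $Z$. Then $\dim W\leq n-2$ and $f^*I_W\subseteq I_Z$. Let $\mathcal H$ be the Hilbert scheme of $\bP^n$ for the Hilbert polynomial of $W$. Pulling back the universal ideal and twisting gives a sheaf on $X\times\mathcal H$, flat over $\mathcal H$, with fibres
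\[
(f^*I_{W'})(l)\qquad([W']\in\mathcal H).
\]
These fibres are torsion-free of rank one, so each lies in $\cT$ or in $\cF$. By algebraicity, the alternative is constant on each irreducible component of $\mathcal H$. By connectedness, it is constant on $\mathcal H$. When $W'$ lies in a hyperplane, the fibre contains $\cO(m)$ and hence belongs to $\cT$. Therefore $(f^*I_W)(l)\in\cT$, and so $I_Z(l)\in\cT$.

Now filter $C$ by the subsheaves $C\cap(L_1\oplus\cdots\oplus L_i)$. The factors have the form $I_{Z_i}\otimes L_i$ with $\operatorname{codim}Z_i\geq2$. Each contains $I_{Z_i}(l)$ and so lies in $\cT$. Hence $C\in\cT$.
\end{proof}

\subsection{Two sheaves in one family}

We say that a map is \emph{surjective in codimension one} if its cokernel is supported in codimension at least two.

\begin{lemma}\label{lem:family}
Let $G$ and $G'$ be torsion-free sheaves of rank $\rho\geq1$ with $\det G\simeq\det G'$, and let $P$ be reflexive of rank $\rho+1$.
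\begin{enumerate}
\item If $\sHom(P,G)$ is globally generated, then a general map $P\to G$ is surjective in codimension one.
\item If $u:P\to G$ and $u':P\to G'$ are surjective in codimension one, then $\im u$ and $\im u'$ are fibres of one family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaves $P$ and $G$ are locally free on an open set $X^\circ$ whose complement has codimension at least two. For $x\in X^\circ$, evaluation maps $\Hom(P,G)$ onto the space of $\rho\times(\rho+1)$ matrices, in which the nonsurjective matrices have codimension two. The pairs $(u,x)$ with $u(x)$ not surjective therefore have codimension two in $\Hom(P,G)\times X^\circ$. For general $u$, the corresponding locus in $X^\circ$ has codimension at least two.

(2) The kernel of a map from a reflexive sheaf to a torsion-free sheaf is reflexive, and a reflexive sheaf of rank one on $X$ is invertible \cite[Section~1]{Hartshorne80}. Taking determinants shows that both kernels are isomorphic to
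\[
M=\det P\otimes(\det G)^{-1}.
\]
Put $S=\Hom(M,P)\setminus\{0\}$, an irreducible variety. Since $P$ is torsion-free, the universal map $M\boxtimes\cO_S\to P\boxtimes\cO_S$ is injective on every fibre. Its cokernel is therefore flat over $S$, and it has $\im u$ and $\im u'$ among its fibres.
\end{proof}

Combining the two lemmas gives the main estimate.

\begin{proposition}\label{prop:key}
Let $(\cT,\cF)$ be a pure algebraic torsion pair, and let $A\in\cT$ and $B\in\cF$ be nonzero and torsion-free. Then $\nu(B)-\nu(A)$ is not ample.
\end{proposition}

\begin{proof}
Suppose it is ample. By Lemma~\ref{lem:basic}(2), we may replace $A$ by $A^{\vee\vee}$ and assume that $A$ is reflexive. Taking direct sums of copies, we may assume $\rk A=\rk B=r$. Then $J=\det B\otimes(\det A)^{-1}$ is ample.

Choose $l$ as in Lemma~\ref{lem:ideal} and a line bundle $L'\subseteq B$; thus $L'\in\cF$. Put $s=r(n+1)-1\geq1$. For sufficiently large $N$, there is an effective divisor $D$ with $\cO(D)\simeq J^{\otimes N}\otimes L'(-l)^{\otimes s}$. Define
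\begin{equation}\label{eq:padding}
R=\cO(l)^{\oplus(s-1)}\oplus\cO(lH+D),\qquad
G=A^{\oplus N}\oplus R,\qquad
G'=B^{\oplus N}\oplus(L')^{\oplus s}.
\end{equation}
The sheaves $G$ and $G'$ have isomorphic determinants, and both have rank $r(N+n+1)-1$. Put
\[
P=A(-m)^{\oplus(N+n+1)},
\]
with $m\geq0$ so large that $\sHom(P,G)$ and $\sHom(P,G')$ are globally generated. This sheaf is reflexive of rank $\rk G+1$.

We claim that a general map $P\to A^{\oplus N}$ is surjective at every point of $X$. Nonsurjective $N\times(N+n+1)$ matrices have codimension $n+2>\dim X$. The count in Lemma~\ref{lem:family}(1) therefore gives a surjection $\cO(-m)^{\oplus(N+n+1)}\to\cO^{\oplus N}$. Tensoring with $A$ gives one surjection $P\to A^{\oplus N}$, even at the singular points of $A$. Surjectivity is an open condition because $X$ is proper, and the claim follows.

Choose general maps $u:P\to G$ and $u':P\to G'$. Both are surjective in codimension one, and the claim gives an exact sequence
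\[
0\longrightarrow R\cap\im u\longrightarrow\im u\longrightarrow A^{\oplus N}\longrightarrow0.
\]
The subsheaf $R\cap\im u$ agrees with $R$ outside a set of codimension at least two. It lies in $\cT$ by Lemma~\ref{lem:ideal}, so $\im u\in\cT$. On the other hand, $\im u'\subseteq G'$ lies in $\cF$. By Lemma~\ref{lem:family}(2), these two nonzero sheaves are fibres of one family. This contradicts algebraicity.
\end{proof}

\subsection{The movable class}

We now separate the two sets of slopes.

\begin{proposition}\label{prop:separation}
Let $(\cT,\cF)$ be a pure algebraic torsion pair with $\Sigma^+$ and $\Sigma^-$ nonempty. There are a nonzero movable class $\alpha$ and a real number $t$ such that
\begin{equation}\label{eq:separation}
\alpha\cdot x\leq t\leq\alpha\cdot y\qquad(x\in\Sigma^-,\ y\in\Sigma^+).
\end{equation}
\end{proposition}

\begin{proof}
The set $\Sigma^--\Sigma^+$ is closed under rational convex combinations, so its closure in $N^1(X)_\bR$ is convex. The ample cone is open, so this closure is disjoint from it by Proposition~\ref{prop:key}. Hence there is $\alpha\ne0$ with $\alpha\cdot(x-y)\leq\alpha\cdot h$ for all $x\in\Sigma^-$, $y\in\Sigma^+$ and ample $h$. Letting $h$ tend to zero gives \eqref{eq:separation} with $t=\sup_{x\in\Sigma^-}\alpha\cdot x$.

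If $D$ is effective and $A\in\cT$ is nonzero and torsion-free, then $A(jD)\in\cT$ for all $j\geq0$. Thus $\mu_\alpha(A)+j\,\alpha\cdot D\geq t$ for all $j\geq0$, which gives $\alpha\cdot D\geq0$.
\end{proof}

For movable $\alpha$ and torsion-free $E$, let $E_{>t}\subseteq E_{\geq t}$ be the terms of the $\mu_\alpha$-HN filtration formed by the factors of slope greater than $t$ and at least $t$, respectively. These terms are equal or consecutive. As usual, $E$ is \emph{$\mu_\alpha$-stable} if every nonzero subsheaf of smaller rank has smaller slope.

\begin{theorem}\label{thm:main}
Let $(\Phi,\{\Pi_\varphi\})$ be a pure algebraic stability data on $\Coh X$ with at least two finite phases. Up to a positive scalar, there is a unique nonzero $\alpha\in N_1(X)_\bR$ such that
\begin{equation}\label{eq:main}
\mu_\alpha(E)\leq\mu_\alpha(E')
\qquad(0\ne E\in\Pi_\varphi,\quad0\ne E'\in\Pi_\psi,\quad\varphi<\psi<\infty).
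\end{equation}
Moreover:
\begin{enumerate}
\item the class $\alpha$ is movable;
\item every $\mu_\alpha$-stable sheaf lies in some $\Pi_\varphi$;
\item for each proper nonzero term $E_j$ of the HN filtration of a torsion-free sheaf $E$, there is $t\in\bR$ with $E_{>t}\subseteq E_j\subseteq E_{\geq t}$.
\end{enumerate}
Conversely, every nonzero movable class arises from such a stability data.
\end{theorem}

\begin{proof}
Consider the finite phases $\varphi$ that lie below another finite phase. For each of them, Proposition~\ref{prop:separation} gives $(\alpha_\varphi,t_\varphi)$ for the cut at $\varphi$. Let $\varphi\leq\psi$ be two such phases, and let $L$ be a line bundle with $\alpha_\varphi\cdot c_1(L)<t_\varphi$. Then $L\notin\cT_\varphi$. By Lemma~\ref{lem:basic}(3), $L\in\cF_\varphi\subseteq\cF_\psi$, so $\alpha_\psi\cdot c_1(L)\leq t_\psi$. By Lemma~\ref{lem:parallel}, $\alpha_\psi$ is a positive multiple of $\alpha_\varphi$. After rescaling, one movable class $\alpha$ therefore separates all these cuts. This proves \eqref{eq:main} and (1).

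If another nonzero class satisfies \eqref{eq:main}, then HN filtrations show that it also separates $\Sigma^-_\varphi$ from $\Sigma^+_\varphi$ as in \eqref{eq:separation}. The preceding argument with $\psi=\varphi$ proves uniqueness.

Let $E_j$ be as in (3), let $\varphi$ be the phase of $E_{j+1}/E_j$, and put $t=t_\varphi$. Then $E_j\in\cT_\varphi$ and $E/E_j\in\cF_\varphi$. Every nonzero torsion-free quotient of $E_j$ has slope at least $t$, so $E_j\to E/E_{\geq t}$ vanishes. Every nonzero subsheaf of $E/E_j$ has slope at most $t$, so $E_{>t}\to E/E_j$ vanishes. This proves (3). Also $\rk E_j<\rk E$ and $\mu_\alpha(E_j)\geq t\geq\mu_\alpha(E/E_j)$, so $E$ is not $\mu_\alpha$-stable. This proves (2). The converse is Example~\ref{ex:classical}.
\end{proof}

\section{Classification of saturated stability data}\label{sec:sat}

For saturated data, the sets $\Sigma^+_\varphi$ and $\Sigma^-_\varphi$ turn out to be disjoint. This allows us to repeat the separation inside each level set of the slope.

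\subsection{Iterated orders}

\begin{definition}
An \emph{iterated order} $\prec$ on an affine subspace $\Lambda\subseteq N^1(X)_\bQ$ is defined by induction on $\dim\Lambda$. A point has its unique order. If $\dim\Lambda>0$, choose a real linear form $\beta$ that is nonconstant on $\Lambda$, and an iterated order on each nonempty fibre of $\beta|_\Lambda$. Put $x\prec y$ if $\beta(x)<\beta(y)$, or if $\beta(x)=\beta(y)$ and $x$ precedes $y$ in their fibre.

An iterated order on $N^1(X)_\bQ$ is \emph{positive} if $x\prec x+D$ for every $x$ and every nonzero effective $\bQ$-divisor $D$.
\end{definition}

The fibres are affine subspaces of smaller dimension, so this defines a total order. By induction, $x\prec y$ implies $x\prec cx+(1-c)y\prec y$ for rational $0<c<1$. For a positive iterated order, $\nu$ is therefore a stability function on torsion-free sheaves.

Its extension by the value $\infty$ on torsion sheaves is a stability function in the sense of \cite{Rudakov,LQ} on the quotient of $\Coh X$ by the sheaves supported in codimension at least two. Indeed, rank and $c_1$ are additive on this abelian category, and a nonzero torsion object has nonzero effective $c_1$.

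\subsection{Construction of the order}

We first show that the class $\nu$ distinguishes the two sides of every cut.

\begin{lemma}\label{lem:disjoint}
For a pure, algebraic and saturated stability data, $\Sigma^+_\varphi\cap\Sigma^-_\varphi=\varnothing$ for every $\varphi<\infty$.
\end{lemma}

\begin{proof}
Suppose $A\in\cT_\varphi$ and $B\in\cF_\varphi$ are nonzero and torsion-free with $\nu(A)=\nu(B)$. A numerically trivial line bundle has a positive power in $\Pic^0(X)$. Taking direct sums of copies, we may thus assume $\rk A=\rk B=r$ and $\det B\otimes(\det A)^{-1}\in\Pic^0(X)$. This group is divisible, so there is $\eta\in\Pic^0(X)$ with $\det(B\otimes\eta^{-1})\simeq\det A$.

Apply Lemma~\ref{lem:family} with $P=\cO(-m)^{\oplus(r+1)}$ and $m\gg0$. We obtain a family over a variety $S$ with fibres $A'\subseteq A$ and $B'\subseteq B\otimes\eta^{-1}$, where $A/A'$ is supported in codimension at least two. Intersecting the HN filtration of $A$ with $A'$ and using saturation gives $A'\in\cT_\varphi$. Tensor the family with a Poincar\'e bundle. The resulting family over $S\times\Pic^0(X)_{\mathrm{red}}$ has both $A'\in\cT_\varphi$ and $B'\otimes\eta\in\cF_\varphi$ as fibres, a contradiction.
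\end{proof}

In the proof of Theorem~\ref{thm:main}, line bundles forced the separating hyperplanes to be parallel. Inside a level set, we replace them by the twists of a semistable sheaf of minimal rank.

\begin{theorem}\label{thm:sat}
For a pure stability data $(\Phi,\{\Pi_\varphi\})$ on $\Coh X$, the following conditions are equivalent.
\begin{enumerate}
\item It is algebraic and saturated.
\item It is a coarsening of the stability data induced by $\nu$ for a positive iterated order on $N^1(X)_\bQ$.
\end{enumerate}
If $X$ has Picard number one, the stability data induced by $\nu$ in \textup{(2)} is Mumford--Takemoto stability.
\end{theorem}

\begin{proof}
The argument of Example~\ref{ex:classical}, with $\nu$ and $\prec$ in place of $\mu_\alpha$ and $<$, proves (2)$\Rightarrow$(1). In Picard number one, the only positive iterated order is the order by degree.

Assume (1). We say that the cut at $\varphi$ \emph{meets} an affine subspace $\Lambda$ if both $\Sigma^+_\varphi$ and $\Sigma^-_\varphi$ meet $\Lambda$. We construct an iterated order recursively, starting with $N^1(X)_\bQ$. On each positive-dimensional subspace $\Lambda$ that occurs, we choose a nonconstant form $\beta_\Lambda$ such that:
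\begin{enumerate}
\item[(a)] $\beta_\Lambda(x)\leq\beta_\Lambda(y)$ for every $\varphi<\infty$ and all $x\in\Sigma^-_\varphi\cap\Lambda$, $y\in\Sigma^+_\varphi\cap\Lambda$;
\item[(b)] $\beta_\Lambda(D)\geq0$ for every effective $\bQ$-divisor $D$ parallel to $\Lambda$.
\end{enumerate}

Suppose the construction has reached $N^1(X)_\bQ=\Lambda_0\supset\cdots\supset\Lambda_j=\Lambda$, where $\Lambda_{i+1}$ is a fibre of $\beta_{\Lambda_i}$ on $\Lambda_i$. Let $U\ne0$ be the direction space of $\Lambda$, and let $U_\bZ\subset U$ be the lattice of classes of line bundles in $U$. If no cut meets $\Lambda$, then (a) is vacuous. In that case take $\beta_\Lambda=H^{n-1}$ if $U$ contains a nonzero effective class, and any nonconstant form otherwise. Assume from now on that some cut meets $\Lambda$.

A point $x\in\Lambda_i\setminus\Lambda_{i+1}$ is said to be \emph{above} $\Lambda$ if $\beta_{\Lambda_i}(x)>\beta_{\Lambda_i}(\Lambda)$, and \emph{below} $\Lambda$ otherwise. Translation by $U$ preserves these conditions. If the cut at $\varphi$ meets $\Lambda$, then (a) for $\Lambda_0,\ldots,\Lambda_{j-1}$ shows that
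\begin{equation}\label{eq:sides}
\text{no point of $\Sigma^+_\varphi$ is below $\Lambda$, and no point of $\Sigma^-_\varphi$ is above $\Lambda$.}
\end{equation}

\smallskip\noindent\emph{Claim.} There is $x_0\in\Lambda$ such that $x_0+U_\bZ\subseteq\Sigma^+_\varphi\cup\Sigma^-_\varphi$ for every cut that meets $\Lambda$.

\smallskip\noindent\emph{Proof of the claim.} Call a nonzero torsion-free sheaf $G$ \emph{$\Lambda$-semistable} if $\nu(G)\in\Lambda$ and no nonzero subsheaf has its class $\nu$ above $\Lambda$. Such sheaves exist: by \eqref{eq:sides}, we may take any $B\in\cF_\varphi$ with $\nu(B)\in\Lambda$, for a cut that meets $\Lambda$. Choose a $\Lambda$-semistable sheaf $G$ of minimal rank, and put $x_0=\nu(G)$.

For a line bundle $L$ with class in $U_\bZ$, the sheaf $G\otimes L$ is $\Lambda$-semistable. Let $A$ be its $\cT_\varphi$-part for a cut that meets $\Lambda$, and suppose $0\ne A\ne G\otimes L$. The quotient is torsion-free, so $\rk A<\rk G$. The class $\nu(A)$ is not above $\Lambda$, and it is not below $\Lambda$ by \eqref{eq:sides}. Hence $A$ is $\Lambda$-semistable, which contradicts minimality. Thus $G\otimes L$ lies in $\cT_\varphi$ or in $\cF_\varphi$, and the claim follows.

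\smallskip
For a cut that meets $\Lambda$, consider the subset $(\Sigma^+_\varphi\cap\Lambda)-(\Sigma^-_\varphi\cap\Lambda)$ of $U$. It is closed under rational convex combinations and does not contain zero, by Lemma~\ref{lem:disjoint}. Its real convex hull does not contain zero either, because a real convex relation among rational vectors implies a rational one. Hence there are a linear form $\beta_\varphi$, nonzero on $U$, and a number $t_\varphi$ with
\[
\beta_\varphi\leq t_\varphi\ \text{ on }\Sigma^-_\varphi\cap\Lambda,\qquad
\beta_\varphi\geq t_\varphi\ \text{ on }\Sigma^+_\varphi\cap\Lambda.
\]
Suppose the cuts at $\varphi\leq\psi$ both meet $\Lambda$. By the claim, a point $x\in x_0+U_\bZ$ with $\beta_\varphi(x)<t_\varphi$ lies in $\Sigma^-_\varphi\subseteq\Sigma^-_\psi$, so $\beta_\psi(x)\leq t_\psi$. By Lemma~\ref{lem:parallel}, the forms $\beta_\varphi|_U$ are positive multiples of one another. Take any one of the $\beta_\varphi$ as $\beta_\Lambda$; then (a) holds. For (b), we may assume that $D$ is integral. If $y\in\Sigma^+_\varphi\cap\Lambda$, then $y+iD\in\Sigma^+_\varphi\cap\Lambda$ for every integer $i\geq0$, so $\beta_\Lambda(D)\geq0$. This completes the construction.

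Two distinct classes are compared by $\beta_\Lambda$ for the last subspace $\Lambda$ that contains both. By (b), the order is positive. By (a) and Lemma~\ref{lem:disjoint}, $x\prec y$ whenever $x\in\Sigma^-_\varphi$ and $y\in\Sigma^+_\varphi$. Lemma~\ref{lem:coarsening} now gives (2).
\end{proof}

\begin{remark}\label{rem:modules}
The maximal green sequence in type $D_4$ constructed in \cite[Section~5]{LQ} gives a finest stability data that no stability function induces. Both parts of each of its cuts are defined by finitely many Hom-vanishing conditions, so they are open in families. Openness therefore does not give a refinement induced by a stability function for modules. Normalized dimension vectors lie in a bounded simplex, where nested cuts need not be parallel. For sheaves, twisting by line bundles forces them to be parallel, through Lemma~\ref{lem:parallel}.
\end{remark}

\section{Ties between slopes}\label{sec:ties}

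\subsection{The projective plane}

A torsion-free sheaf $E$ on $\bP^2_\bC$ is \emph{prioritary} if $\Ext^2(E,E(-1))=0$. By Serre duality, every slope-semistable sheaf is prioritary. Hirschowitz and Laszlo proved that the stack of prioritary sheaves with fixed rank and Chern classes is irreducible when nonempty \cite{HiL}. Any two such sheaves are therefore fibres of one family, parametrized by an open subset of a Quot scheme.

\begin{theorem}\label{thm:plane}
A pure stability data on $\Coh\bP^2_\bC$ is algebraic if and only if it is a coarsening of Gieseker stability.
\end{theorem}

\begin{proof}
Coarsenings are algebraic by Example~\ref{ex:classical}. For the converse, we apply Lemma~\ref{lem:coarsening} with $\sigma=p$. Suppose there are nonzero torsion-free sheaves $A\in\cT_\varphi$ and $B\in\cF_\varphi$ with $p(A)\leq p(B)$. Replace $A$ by its last Gieseker HN factor and $B$ by its first. Then both are Gieseker semistable, and still $p(A)\leq p(B)$.

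A nonzero movable class on $\bP^2$ is a positive multiple of the class of a line. By Proposition~\ref{prop:separation}, the slope of $A$ is at least that of $B$. The two slopes are therefore equal. Taking direct sums of copies, we may assume that $A$ and $B$ have the same rank $r\geq2$ and the same $c_1$. Then $\chi(A)\leq\chi(B)$. Choose $B'\subseteq B$ whose quotient is zero-dimensional of length $\chi(B)-\chi(A)$. The sheaves $A\in\cT_\varphi$ and $B'\in\cF_\varphi$ are slope-semistable and have the same Chern character. They are thus fibres of one family, which contradicts algebraicity.
\end{proof}

\subsection{Sharpness of the results}

We first show that a condition on families is necessary.

\begin{example}
Let $X$ be a curve of genus $g\geq2$, and let $\cT$ be the torsion class generated by $\cO_X$ and the torsion sheaves. Then $\cF$ consists of the bundles with no nonzero section. It contains line bundles of degrees $-1$ and $g-1>0$, whereas $\cO_X\in\cT$. For the resulting pure stability data, no nonzero class satisfies \eqref{eq:main}.
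\end{example}

The linear forms in an iterated order may depend on the level set.

\begin{example}
On $\bP^1\times\bP^1$, compare classes $(a,b)$ first by $a+b$. Break ties by $a-b$ when $a+b=0$, and by $b-a$ otherwise. This is a positive iterated order, and every line bundle is semistable for it. We have
\[
(0,0)\prec(1,-1),\qquad(2,-1)\prec(1,0).
\]
Twisting by $\cO(1,0)$ thus reverses the order of two phases. Hence this stability data is not a coarsening of one defined by a single lexicographic list of linear forms in $\nu$.
\end{example}

Finally, without saturation, the phase of a semistable sheaf need not be determined by its Chern character.

\begin{example}
Let $X$ be a complex Enriques surface, and put $p_0=p(\cO_X)$. Let $\cT$ be generated by the torsion sheaves, the Gieseker semistable sheaves with $p>p_0$, and $\cO_X$. Then $\cF$ consists of the torsion-free sheaves that have no nonzero section and whose nonzero subsheaves all satisfy $p\leq p_0$. In particular, $\cO_X\in\cT$ and $\omega_X\in\cF$, although these line bundles have the same Chern character.

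We check that this pair is algebraic. Suppose $A\in\cT$ and $B\in\cF$ are nonzero fibres of one family, of rank $r$. Then $p(A)=p(B)\leq p_0$. The sheaf $A$ is filtered by quotients of the generators of $\cT$. Every nonzero such quotient $Q$ other than $\cO_X$ has Hilbert polynomial greater than $(\rk Q)p_0$. Hence all the factors are $\cO_X$, and $A\simeq\cO_X^{\oplus r}$ because $H^1(\cO_X)=0$. Since $H^1(A)=0$, cohomology and base change shows that the general fibre has $r$ independent sections. Semicontinuity gives $h^0(B)\geq r>0$, a contradiction.
\end{example}

\end{document}
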